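# A Short Proof of Near-Optimal Robustness in Learning-Augmented Paging

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen et al. (2026) proposed a framework for learning-augmented paging, based on a *relative prediction budget*, that aims at $1$-consistency together with $H_k+O(1)$ robustness. Their analysis builds on the theory of two $H_k$-competitive algorithms and adds several exchange and potential arguments.

We give a short proof of these guarantees that assumes no earlier competitive analysis. It has three steps: a fact about greedy bases of a matroid, a computation with exponential weights, and a count of the pages shared by two caches. The count also shows that the original statement needs a correction. With its published rule for earning budget, the algorithm RPB-OM has robustness at least $(1+1/e)H_k-O(1)$. After that one rule is changed, it is $1$-consistent and $(H_k+1+\tau)$-robust, where $\tau$ is its constant budget parameter.

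## 1 Introduction

A caching policy that relies on a learned predictor should profit from good predictions and survive bad ones. This paper concerns the best worst-case guarantee that such a policy can offer, and how simply it can be proved.

**Paging.** With a cache of size $k$, evicting the page requested furthest in the future is optimal offline (Belady, 1966). No randomized online algorithm has competitive ratio below $H_k=\sum_{i\le k}1/i$ (Fiat et al., 1991). This ratio is attained by Partition (McGeoch & Sleator, 1991), Equitable (Achlioptas et al., 2000) and OnlineMin, abbreviated OM (Brodal et al., 2015).

**Learning-augmented paging.** In the model of Lykouris & Vassilvitskii (2018), the algorithm also receives predictions, such as next-arrival times. The goal is to be optimal when they are correct and nearly $H_k$-competitive whatever they say.

### 1.1 Related Work

Marking-based algorithms reach robustness $2H_k+4$ (Rohatgi, 2020), and Guard is $1$-consistent and $(2H_{k-1}+2)$-robust (Chen et al., 2025). Wei (2020) uses the combiner of Blum & Burch (2000) to obtain consistency $1+\varepsilon$ and robustness $(1+\varepsilon)H_k$, with an additive term $O(k/\varepsilon)$. One can also switch permanently to an $H_k$-competitive algorithm at the first detected error. This takes the hard part of the analysis as a black box and discards the predictor after one mistake.

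The closest work is Chen et al. (2026), whose algorithm RPB-OM keeps consulting the predictor. Their Theorem 5.7 asserts that it is $(H_k+O(1))$-robust. The argument uses:

- the analysis of Equitable;
- the equality of the cache distributions of Equitable and OM;
- an inductive bound on OM's miss probability;
- two exchange lemmas;
- a case analysis of a three-term potential.

We take from Chen et al. the framework, the idea of comparing its cache with OM's, and the consistency argument. Greedy selection by random priorities is due to Brodal et al. (2015). Using memorylessness to relate an expected optimum to the probability that an element takes part in it is familiar from random assignment (Buck et al., 2002; Wästlund, 2005). Exponential perturbations are also standard in online learning (Kalai & Vempala, 2005). We know of no earlier use of the resulting potential in paging.

### 1.2 Our Contributions

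We ask: *What does a proof of $H_k+O(1)$ robustness need, and which ways of earning budget does it permit?*

1. We prove directly that OM is $H_k$-competitive. The potential is the expected weight of the lightest valid cache under exponential page weights (Theorem 3.3).
2. We bound the cost of the framework for every rule for earning budget by one counting argument. This gives $1$-consistency and $(H_k+O(1))$-robustness, with no additive term, for two variants of RPB-OM (Theorems 5.1 and 5.3). Each differs from the original in a single test.
3. We show that some change is necessary: **Theorem 5.7 of Chen et al. is false for the test as published** (Theorem 4.1).

The robustness proof consists of Lemma 3.2, Theorem 3.3, Lemma 5.2 and Theorem 5.3. It imports only textbook matroid facts and the layer representation needed to define the algorithm. We do not treat smoothness.

## 2 Preliminaries

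**Problem setup.** A configuration is a set of $k$ pages. On a miss, the algorithm loads the requested page and evicts another, and $cost$ counts the misses. All algorithms pay the same to fill an empty cache, so we start from a common full cache. The request sequence is fixed in advance. We write $X+p$ and $X-x$ for insertion and deletion.

**Metrics.** An algorithm is $\alpha$-competitive if its expected cost is at most $\alpha\cdot cost(\mathrm{OPT})$ plus a constant. *Consistency* is this ratio under perfect predictions, and *robustness* is the ratio under arbitrary predictions. As in Chen et al., predictions are *perfect* if they select a page that Belady's rule evicts before its next request, whenever the cache holds one. Exact next-arrival times are a special case.

**Matroids.** We use three standard facts (Oxley, 2011, Chapter 1).

- **(M1)** If $I$ is independent and smaller than a basis $X$, then $I+x$ is independent for some $x\in X\setminus I$.
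- **(M2)** If $C$ is a basis and $p\notin C$, then $p$ and the elements $x\in C$ for which $C-x+p$ is a basis form a circuit.
- **(M3)** The *greedy scan* of an ordered ground set keeps an element if some basis contains it together with those already kept. It outputs a basis, and it rejects exactly the elements that are last in some circuit. If the order is by increasing distinct weights, the output is the unique lightest basis.

## 3 Online Optimality in Paging

### 3.1 Work Function

The work function assigns to each configuration the least cost of serving the requests so far and ending there. Its minimizers are the *valid* configurations.

They are described by a partition of the pages into layers $(L_0,\dots,L_k)$. Initially $L_1,\dots,L_k$ each hold one cached page. On a request to $p\in L_0$, first move $p$ into $L_k$. Then, for any request, with $p\in L_i$ and $i\ge1$, replace the layers by

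$$(L_0,\dots,L_{i-2},\ (L_{i-1}\cup L_i)-p,\ L_{i+1},\dots,L_k,\ \{p\}).$$

Put $Q_j=L_1\cup\dots\cup L_j$, and call $S=Q_k$ the *support*. A request to the support is *lazy*, and any other is an *$L_0$-request*. As in the pseudocode of Chen et al., the layers are maintained exactly.

**Theorem 3.1** (Koutsoupias & Papadimitriou, 2000). *The valid configurations are the $k$-subsets $X\subseteq S$ with $|X\cap Q_j|\le j$ for all $j$. The optimal cost of the observed prefix equals its number of $L_0$-requests.*

**Observation 1: Valid configurations are bases.** By Hall's theorem, a subset of $S$ satisfies these inequalities exactly when it can be matched into slots $1,\dots,k$, with pages of $L_j$ using slots at most $j$. Such subsets form a transversal matroid $M$, whose bases are the valid configurations.

For an $L_0$-request to $p$, let $M^+$ be the matroid obtained after moving $p$ into $L_k$. For a lazy request, let $M^+=M$. In both cases $M$ is the restriction of $M^+$ to $S$, and

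$$\text{the valid configurations after the request are the bases of } M^+ \text{ containing } p. \tag{1}$$

Indeed, for $X\ni p$, the inequalities with $j\ge i$ read $|(X-p)\cap Q_j|\le j-1$, and they imply the one with $j=i-1$. Together with those for $j<i-1$, they are the conditions imposed by the new layers, which also force $p\in X$.

### 3.2 An Online-Optimal Algorithm

The algorithms below stay in valid configurations, as in the OnOPT class of Moruz & Negoescu (2012). On a miss at $p$ with cache $C$, they evict a page from the candidate set

$$V=\{x\in C:\ C-x+p\text{ is valid after the request}\}.$$

Explicitly, $V=C$ for an $L_0$-request. For $p\in L_i$ with $i\ge1$, we have $V=C\cap Q_z$, where $z\ge i$ is least with $|C\cap Q_z|=z$. By (1) and (M2), $V+p$ is a circuit of $M^+$.

OM evicts the candidate of lowest random priority. We use only two properties of its priorities.

- **(P1)** Before each request, the priority order on $S$ is uniformly distributed.
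- **(P2)** Serving $p$ preserves the relative order of the other pages.

Both hold if a requested page receives a uniformly random rank, and also for one fixed random permutation.

Let $C^*$ be the output of the greedy scan of $M$ from highest priority to lowest. Primes denote values after the current request.

**Lemma 3.2.** *For a request to $p$:*

*(a) $C^{*\prime}\subseteq C^*+p$.*

*(b) If $C$ is valid and $p\notin C$, the lowest-priority page of its candidate set $V$ is not in $C^{*\prime}$.*

*Proof.* After the request, $p$ lies in every basis, so its place in the scan is irrelevant. By (1) and (P2), $C^{*\prime}$ is therefore the output of scanning $M^+$ in the old order with $p$ moved to the front.

A page $x\ne p$ in $S\setminus C^*$ was last in a circuit of $M$. It is still last in that circuit, so it is rejected again, which proves (a). The page in (b) is last in the circuit $V+p$, so it is rejected too. ∎

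Applying the lemma with $C=C^*$ shows that $C^*$ changes only on a miss, and then by evicting the lowest-priority candidate. Hence $C^*$ is the cache of OM.

**Theorem 3.3.** $\mathbb E[cost(\mathrm{OM})]\le H_k\cdot cost(\mathrm{OPT})$.

*Proof.* For the analysis only, give the pages independent exponential weights $w_x$ of mean $1$, and set

$$W=\min_{X\text{ valid}}w(X),\qquad \Phi=\mathbb E[W].$$

Then $\Phi\le k$ always, and $\Phi=k$ initially. By (P1) and (M3), the cache of OM before any given request is distributed as the lightest valid configuration.

*Lazy request to $p$.* Condition on all weights except $w_p$. With minima taken over valid $X$, let

$$\theta=\min_{X\not\ni p}w(X)-\min_{X\ni p}w(X-p)\ \in(-\infty,\infty].$$

Almost surely, the lightest valid configuration omits $p$ exactly when $w_p>\theta$. By (1), $W'-W=(w_p-\theta)^+$. Now $\mathbb E[(w_p-\theta)^+]\ge\Pr[w_p>\theta]$: both sides equal $e^{-\theta}$ if $\theta\ge0$, and the left side exceeds $1$ otherwise. Averaging over the other weights gives

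$$\Pr[\mathrm{OM}\text{ misses}]\le\Phi'-\Phi. \tag{2}$$

*$L_0$-request to $p$.* Fix a configuration $X$ that is valid before the request, chosen independently of the weights. Let $I+p$ be the lightest valid configuration after the request. Then $I$ is independent in $M$ and has size $k-1$, so by (M1) some $x\in X$ completes it to a basis of $M$. Thus

$$W\le W'-w_p+\max_{x\in X}w_x.$$

The maximum of $k$ independent exponentials of mean $1$ has mean $H_k$, so

$$\Pr[\mathrm{OM}\text{ misses}]=1\le\Phi'-\Phi+H_k. \tag{3}$$

Sum (2) and (3) over all requests. The total change of $\Phi$ is at most $0$, and there are $cost(\mathrm{OPT})$ requests of the second kind. ∎

## 4 Relative Prediction Budget

The framework of Chen et al., used with OM's priorities, has an integer parameter $\tau\ge0$. It also has a test, called the *gate*, that decides when budget is earned.

> **Algorithm 1.** Start with budget $B=0$. On a miss at $p$:
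>
> 1. If $p\in L_0$, evict the page of $C$ selected by the predictions and set $B\leftarrow\tau$.
> 2. Otherwise:
>    - If the gate opens, set $B\leftarrow B+1$.
>    - If $B>0$, evict the page of $V$ selected by the predictions and set $B\leftarrow B-1$. If not, evict the lowest-priority page of $V$.

Let $U$ be the number of unrevealed layers, that is, the largest $j\ge1$ with $|L_j|>1$, or $0$ if there is none. Let $Y$ be the value of $U$ after the algorithm's previous miss. We consider three gates.

- **RPB-OM (published).** The gate opens if $U+2\le(Y+2)/e$.
- **RPB-OM-R (realized).** OM is run alongside with the same priorities. The gate opens if OM missed strictly between the algorithm's previous miss and the current request.
- **RPB-OM-C (capped).** The published gate is used, but it may open at most $c$ times between consecutive $L_0$-requests, for a constant $c$.

The published gate is meant to certify that OM's *expected* cost has grown by $1$ while the algorithm was hitting. The realized gate asks for the same growth in OM's *actual* cost. The distinction matters, as Appendix B proves.

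**Theorem 4.1.** *For every fixed $\tau$, the robustness of RPB-OM is at least $(1+1/e)H_k-O(1)$.*

**Observation 2: The two algorithms' misses are correlated.** The proof of Theorem 5.7 in Chen et al. splits into cases according to whether RPB-OM hits or misses. Within each case it uses OM's unconditional miss probability. But the algorithms share their priorities. When their caches coincide, a hit for RPB-OM is also a hit for OM, so the published gate can award budget although nothing was saved.

## 5 A Learning-Augmented Design

Write ALG for Algorithm 1 with an arbitrary gate.

### 5.1 Optimal Consistency

The gate plays no role under perfect predictions. Appendix A gives the short argument, which follows Chen et al.

**Theorem 5.1.** *ALG is $1$-consistent.*

### 5.2 Robustness Near Optimal Competitiveness

Run ALG and OM with the same priorities, and define three counts:

- $F$, the number of evictions in which ALG follows the predictions;
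- $A$, the number of times the gate opens;
- $G$, the number of requests on which ALG hits and OM misses.

**Lemma 5.2.** *For all predictions and every outcome of the priorities,*

$$cost(\mathrm{ALG})+G\le cost(\mathrm{OM})+F.$$

*Proof.* We follow the number of pages common to both caches, serving each request in three steps.

First add the requested page to both caches. The number rises by $1$ if at least one algorithm misses, which happens $cost(\mathrm{ALG})+G$ times in total.

Next let OM evict, if it missed. The number falls by at most $1$.

Finally let ALG evict, if it missed. If it follows the predictions, the number falls by at most $1$. If it follows the priorities, the number is unchanged, because by Lemma 3.2(b) the evicted page is not in OM's new cache.

The number starts at $k$ and ends at most at $k$. So the total rise is at most the total fall, which is at most $cost(\mathrm{OM})+F$. ∎

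**Theorem 5.3.** *For every gate and all predictions,*

$$\mathbb E[cost(\mathrm{ALG})]\le(H_k+1+\tau)\cdot cost(\mathrm{OPT})+\mathbb E[A-G]. \tag{4}$$

*In particular, RPB-OM-R is $(H_k+1+\tau)$-robust and RPB-OM-C is $(H_k+1+\tau+c)$-robust, with no additive term.*

*Proof.* Each $L_0$-request causes one eviction that follows the predictions and supplies at most $\tau$ units of budget. Each opening of the gate supplies one unit, and every other eviction that follows the predictions spends one. Hence

$$F\le(1+\tau)\cdot cost(\mathrm{OPT})+A.$$

Lemma 5.2 and Theorem 3.3 now give (4).

Each opening of the realized gate is witnessed by a miss of OM in the preceding run of hits of ALG. These runs are disjoint, so $A\le G$. For the capped gate, no miss precedes the first $L_0$-request, so $A\le c\cdot cost(\mathrm{OPT})$. ∎

The same inequality bounds the algorithm as published.

**Corollary 5.4.** *RPB-OM is $(2H_k+1+\tau)$-robust.*

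*Proof.* By the layer update, $0\le U\le k-1$, and lazy requests never increase $U$. Each opening divides $Y+2$ by at least $e$. So the gate opens at most $\ln\frac{k+1}{2}\le H_k$ times after each $L_0$-request and before the next. Apply (4). ∎

For $k\le1000$ this allows at most six openings. Thus RPB-OM-C with $c=6$ makes the same decisions as RPB-OM at the cache sizes used in the experiments of Chen et al.

## 6 Conclusion

The robustness of the relative prediction budget follows from two facts. OM's misses are paid for by the expected weight of a lightest basis, and each eviction that follows the predictions adds at most one miss. The ratio $H_k+O(1)$ therefore holds whenever earned budget is covered by misses actually saved, up to $O(1)$ per miss of OPT. For the published gate, the leading constant lies between $1+1/e$ and $2$, and we leave its exact value open.

## Appendix A: Proof of Theorem 5.1

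**Theorem 5.1.** *ALG is $1$-consistent.*

*Proof.* Belady's rule is optimal on every prefix, so by Theorem 3.1 it misses exactly on the $L_0$-requests.

After serving an $L_0$-request to $p$, Belady's rule holds only $k-1$ pages besides $p$. It has therefore evicted one of ALG's $k$ candidates since that page's last request. Perfect predictions make ALG evict a page that Belady's rule evicts before its next request. That next request, if there is one, is an $L_0$-request.

Suppose ALG has a lazy miss, and consider the first. The requested page was cached at some time, and it was last evicted at an earlier miss, which was an $L_0$-request. By the previous paragraph the current request is an $L_0$-request, a contradiction. So ALG misses only on $L_0$-requests and is optimal. ∎

With exact next-arrival times and the same tie-breaking, ALG and Belady's rule have equal caches by induction. Neither has a lazy miss, and on an $L_0$-request they evict the same page. Such predictions are therefore perfect in the sense above.

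## Appendix B: Proof of Theorem 4.1

**Theorem 4.1.** *For every fixed $\tau$, the robustness of RPB-OM is at least $(1+1/e)H_k-O(1)$.*

*Proof.*

**(1) The instance.** Request $k+1$ pages cyclically for $n$ steps, starting with the page outside the cache. Regard the initial pages as requested in cyclic order at times $1-k,\dots,0$. Predict next arrival $3n-t$ for the page requested at time $t$. Following these predictions evicts the least recently requested candidate, which is the one needed soonest.

Cut the sequence into phases of $k$ requests. In a given phase, name the pages $y_{k+1},y_k,\dots,y_1$ in request order, so that $y_1$ begins the next phase.

By induction and equation (1), the only valid configuration at the start of the phase is $\{y_1,\dots,y_k\}$. After $y_j$ is served, the valid configurations are those omitting exactly one of $y_1,\dots,y_{j-1}$, and $U=j-2$. Consequently:

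- OPT pays $1$ per phase.
- At a miss on $y_j$, the candidates are $y_1,\dots,y_{j-1}$, and the next miss is on the page evicted.
- If successive misses in a phase are on $y_j$ and $y_m$, the gate sees $Y=j-2$ and $U=m-1$. It opens at $y_m$ if $j\ge e(m+1)$, and it stays shut if $j=m+1$.

**(2) Misses at records.** Call $m\le k$ a *record* if $y_m$ has the lowest priority among $y_1,\dots,y_m$ at the start of the phase. By (P1), these events are independent and have probabilities $1/m$.

At a miss on $y_j$, following the predictions evicts $y_{j-1}$. By (P2), following the priorities evicts $y_m$ for the largest record $m<j$. Neither choice skips a record. So RPB-OM misses on $y_{k+1}$ and on $y_m$ for every record $m\ge2$. This accounts for $H_k$ misses in expectation.

**(3) Additional misses.** For $3\le m\le(k-\tau)/e-1$, put $J=\lceil e(m+1)\rceil+\tau$, so that $J\le k$. Let $E_m$ be the event that $m$ is a record, while $m-1$ and $m+1,\dots,J$ are not.

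Suppose $E_m$ occurs. Let $r>J$ be the least record above $m$, or $k+1$ if there is none. The algorithm misses on $y_r$. Starting with that miss, at most $\tau+1$ consecutive evictions follow the predictions. This is because $B\le\tau$ between requests, and the gate stays shut at a miss that immediately follows another.

The next eviction by priority therefore occurs at some $y_j$ with

$$r\ge j\ge r-\tau-1\ge e(m+1).$$

It evicts $y_m$. The gate then opens at $y_m$, so the algorithm evicts $y_{m-1}$ and misses on it. Since $m-1$ is not a record, this miss was not counted in step (2). Different values of $m$ give different misses.

By independence,

$$\Pr[E_m]=\Bigl(1-\frac1{m-1}\Bigr)\frac1m\prod_{i=m+1}^{J}\Bigl(1-\frac1i\Bigr)=\frac{m-2}{(m-1)J}=\frac1{em}-O\Bigl(\frac1{m^2}\Bigr).$$

Summing over $m$ gives $\frac1e\ln k-O(1)$ additional misses in expectation. Each phase thus costs RPB-OM at least $(1+1/e)H_k-O(1)$ in expectation and costs OPT exactly $1$. The number of phases is arbitrary, so no additive constant absorbs the difference. ∎
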